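# A bijection for essentially 4-connected triangulations of arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonichon and Lévêque put essentially 4-connected toroidal triangulations in bijection with balanced unicellular maps, and left higher genus open. For every $g\ge2$, we give a bijection between rooted essentially 4-connected triangulations of genus $g$ and unicellular maps of genus $g$ decorated with ternary trees, subject to one balance condition on each of their $6g-3$ branches. The bijection combines cuts along geodesics with the involution principle, and runs in polynomial time on average. We deduce a finite formula for the generating function in every genus, and show that it is rational in the series of ternary trees.

## 1 Introduction

A *map* is a connected graph drawn on a closed oriented surface so that every face is an open disk, up to orientation-preserving homeomorphism. Loops and multiple edges are allowed. A map is *unicellular* if it has one face, a *triangulation* if every face has degree three, and *rooted* if one half-edge is marked. A triangulation of genus $g$ with $n$ vertices has $2n+4g-4$ faces.

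When $g\geq1$, a map $G$ lifts to an infinite plane map $G^\infty$, its universal cover. A triangulation $G$ is *essentially 4-connected* if $G^\infty$ has no loop, no multiple edge, and no 3-cycle other than the face boundaries. We write $\mathcal T_g(n)$ for the set of rooted essentially 4-connected triangulations of genus $g$ with $n$ vertices.

In the plane, Fusy [Fus09] used transversal structures to encode triangulations without separating triangles by ternary trees. Bonichon and Lévêque [BL19] extended this to the torus by means of balanced transversal structures, and counted $\mathcal T_1(n)$. Similar bijections are known for other toroidal families [DGL17, FL20, FL21]. They all use orientations with constant outdegrees, which exist because the torus has Euler characteristic zero. The extension to higher genus is raised as an open question in [BL19] and in [FL20].

In arbitrary genus, the bijections of Chapuy, Marcus and Schaeffer [CMS09] and of Lepoutre [Lep19] concern maps with no condition on short cycles. Such conditions have been handled by substitution in generating functions, notably by Budd [Bud22] for even face degrees. The combinatorial treatment of his result in [BGM24] is planar. We know of no earlier bijection of this kind, for a family defined by essential girth or essential connectivity, in any genus $g\ge2$.

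We give one for essentially 4-connected triangulations, in every genus. Section 2 defines the unicellular maps that we obtain, called balanced mobiles. Section 3 encodes some planar maps with geodesic sides. It builds on the slices of Bouttier and Guitter [BG14], and the pieces with four sides are analogous to those used for unconstrained maps in [BGM22, BM22]. Section 4 cuts a triangulation into such pieces along a breadth-first search, the pieces being indexed by a scheme as in [CMS09]. Section 5 removes the short cycles that are not confined to one piece and proves the bijection (Theorem 3). Section 6 derives the enumeration (Theorem 4), whose case $g=1$ is the enumeration theorem of [BL19].

## 2 Mobiles, balanced property and cancellation

We fix $g\ge1$ and put $V=4g-2$ and $N=12g-6$. A *class* is a set with a size function and finitely many elements of each size. We write $\mathcal X\cong\mathcal Y$ when a size-preserving bijection has been constructed. The class $w$ has a single element, of size one.

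### 2.1 Balanced mobiles

A *ternary tree* is a leaf, or a node with three ordered ternary trees attached. Its size is its number of leaves. Let $\mathcal A\cong w\sqcup\mathcal A^3$ be the class of ternary trees, and let $\mathcal B=\{\emptyset\}\sqcup\mathcal A^2$.

**Definition 1 (Chain).** Let $\mu\in\frac12\mathbb Z$. A *chain of slope $\mu$* is a directed path in which every inner vertex carries two ternary trees: both on the left, one on each side, or both on the right. When $\mu\notin\mathbb Z$, the first inner vertex carries a single tree instead. The number of trees on the right minus the number on the left must be $2\mu$. The size is the total number of leaves, and the class is denoted by $\mathcal C_\mu$.

A *scheme* is a unicellular map of genus $g$ with a marked corner, all of whose vertices have degree three. It has $V$ vertices, $6g-3$ edges and no loop. Walk around its face from the marked corner, keeping the map on the right, and let $c_0,\dots,c_N=c_0$ be the corners met. *Step $i$* goes from $c_{i-1}$ to $c_i$.

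**Definition 2 (Labeling).** A *labeling* of a scheme is a sequence of integers $\ell_0=0,\ell_1,\dots,\ell_N=-1$ such that, for every edge $e$, walked at steps $i<j$, the numbers
$$\varepsilon=\ell_{i-1}-\ell_j,\qquad \varepsilon'=\ell_i-\ell_{j-1}$$
belong to $\{0,1\}$. We put $\mu(e)=\ell_i-\ell_{i-1}+(\varepsilon-\varepsilon')/2$. The edge is *special* if $(\varepsilon,\varepsilon')=(0,1)$. The labeling is *safe* if $\ell_i\ge0$ for all $i<N$.

We write $r$ for the number of special edges. The differences $\varepsilon'-\varepsilon$ sum to $-1$, so exactly $2r+1$ edges have $\varepsilon\ne\varepsilon'$. In particular $r\le3g-2$.

Give the corner $c_i$ the *time* $\theta_i=\ell_i+i/N$. Definition 2 says exactly that the times of two corners of the same vertex differ by less than one. So if we move the marked corner and shift the increments $\ell_i-\ell_{i-1}$ cyclically, we obtain a labeling again, with the same $r$ and the same values $|\mu(e)|$. By the cycle lemma, exactly one of these $N$ shifts is safe.

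**Definition 3 (Balanced mobile).** A *balanced mobile* is a scheme with a safe labeling, in which each edge $e$, directed as it is first walked, is replaced by a chain of slope $\mu(e)$. For $g\geq 2$, an *extended mobile* is a balanced mobile together with an element of $\mathcal A^{4g-4}\times\mathcal B^{4g-4-r}$. The size is the total number of leaves.

Along a cycle of the scheme the slopes telescope, up to differences between labels at a common vertex. So the numbers of trees on the two sides of any cycle differ by $O(g)$. This replaces the equality imposed on toroidal mobiles in [BL19].

### 2.2 A bit of cancellation

We use the involution principle of Garsia and Milne [GM81] in the following form.

**Lemma 1.** *Each of the following gives $\mathcal X\cong\mathcal Y$:*

*(a) $\mathcal X\sqcup\mathcal Z\cong\mathcal Y\sqcup\mathcal Z$ for some class $\mathcal Z$;*

*(b) $\mathcal X\times\mathcal A\cong\mathcal Y\times\mathcal A$;*

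*(c) $\mathcal X\times\mathcal B\cong\mathcal Y\times\mathcal B$.*

**Proof.** For (a), apply the given bijection repeatedly until the result lies in $\mathcal Y$. This stops by injectivity and finiteness, and the inverse is obtained in the same way.

For (b), write $\mathcal X\times\mathcal A\cong(\mathcal X\times w)\sqcup(\mathcal X\times\mathcal A\times\mathcal A^2)$, and likewise for $\mathcal Y$. The second terms are in bijection, so (a) applies.

Finally $\mathcal A\cong w\times\mathrm{Seq}(\mathcal A^2)\cong w\times\mathrm{Seq}(\mathcal A^4)\times\mathcal B$, so (c) reduces to (b). $\square$

## 3 Slices and strips

### 3.1 Geodesic sides

A *patch* is a finite connected plane map with triangular inner faces, extended by one or two *rays*, which are infinite pendant paths in the outer face. Its size is its number of inner faces. It is *irreducible* if it is simple and every 3-cycle bounds an inner face. A *bridge* is an edge incident to no inner face. The boundary passes along a bridge twice, in opposite directions.

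Each ray has a *height function* $D$, defined up to a constant. It decreases by one at each step along the ray, and $D(x)=d(x,y)+D(y)$ for $y$ far enough on the ray. A path from $x$ that ends along the ray has a *height*, namely its length up to such a $y$, plus $D(y)$. It is a *geodesic* if its height is $D(x)$. It is *strict* if it is the only geodesic from $x$ to this ray.

We use the following standard facts, as in [BG14].

- Among the geodesics from a boundary corner to a ray there are two extreme ones, which enclose all the others.
- Gluing two patches along a boundary path that is a shortest path in both preserves the distances in each. If the path is strict in one patch, then shortest paths between vertices of the other stay in the other.
- If the gluing path is induced in both patches, then the union is irreducible exactly when both are.

A *slice* is an irreducible patch with one ray whose clockwise boundary consists of three parts: a geodesic from a vertex $a$ traversed backwards (the *left side*), an edge $ab$ (the *base*), and a strict geodesic from $b$ (the *right side*). Its *tilt* is $D(b)-D(a)$. The only slice of tilt $1$ is a path. Let $\mathcal S$ and $\mathcal R$ be the classes of slices of tilt $0$ and $-1$. A slice of size zero is *trivial*.

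Let $P'$ be an irreducible patch whose clockwise boundary contains a strict geodesic $\gamma'=(v,v',v'',\dots)$, and let $\sigma\in\mathcal S$. To *add the leg $\sigma$ at $v$* is to glue the base of $\sigma$ to $v'v$ and its left side to the rest of $\gamma'$.

**Lemma 2.** *The resulting patch $P$ is irreducible, the right side $\gamma$ of $\sigma$ is strict in $P$, and $D(v)$ has decreased by one. Distances in $P'-v$ are preserved in $P-v$. Every irreducible patch whose clockwise boundary contains a strict geodesic $\gamma$ from $v$, with first edge $e$ not a bridge, arises from a unique pair $(P',\sigma)$.*

**Proof.** The gluing path is induced in both parts unless $\sigma$ is a single triangle. In that case we only add the edge $vv''$, and $v'$ is the only common neighbour of its ends because $\gamma'$ is strict. So $P$ is irreducible.

Normalize so that $D(v)=1$ in $P'$ and $D(v)=0$ in $\sigma$. The graph $P-v$ is made of $P'-v$ and $\sigma-v$ glued along a geodesic, which gives the claim on distances. The two height functions agree on this geodesic, and together they bound from below the height of every path avoiding $v$. They are nonnegative at all neighbours of $v$ except the other end of $e$. From every later vertex of $\gamma$, the only descending edge is that of $\gamma$. So $\gamma$ is strict.

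Conversely, delete $e$ from $P$. Then $D(v)$ increases by at least one because $\gamma$ is strict, and by at most one because $e$ borders a triangle. Let $\gamma'$ be the geodesic from $v$ in $P-e$ farthest from $\gamma$. Its second vertex has height $D(v)$ in $P$, again by strictness. So the region of $P$ between $\gamma'$ and $\gamma$ is in $\mathcal S$, and $\gamma'$ is strict in the rest. No other choice of $\gamma'$ has this last property. $\square$

### 3.2 From slices to ternary trees

The equations in the next lemma are due to Bouttier and Guitter [BG14].

**Lemma 3.** *We have $\mathcal R\cong\{\emptyset\}\sqcup\mathcal S^2$ and $\mathcal S\cong w\sqcup\mathcal S^3$. Hence $\mathcal S\cong\mathcal A$ and $\mathcal R\cong\mathcal B$.*

**Proof.** In a nontrivial slice of $\mathcal R$, the vertex $b$ is not on the left side, so the right side does not start with a bridge. Removing a leg at $b$ leaves a slice of $\mathcal S$. Conversely, adding a leg at $b$ to a slice of $\mathcal S$ keeps the left side geodesic, whether a competing path avoids $b$ or not.

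Now take a slice of $\mathcal S$ with $D(a)=D(b)=0$, and let $c$ follow $b$ on the right side. If $c$ is on the left side, the slice is a single triangle. Otherwise we can remove two legs at $c$ in succession, since the edges involved are neither on the left side nor incident to $b$. Then $D(c)=D(b)=1$, and what remains is a slice of $\mathcal S$ with base $bc$.

Conversely, add two legs at $c$ to such a slice, and let $a$ follow $b$ on its left side. Every path to the ray from a neighbour of $b$ other than $c$ has nonnegative height, whether it avoids $c$ or not. So the side from $a$ is a geodesic, and the side from $b$ through $c$ is strict. $\square$

Let $\mathcal W$ be defined like the class of slices, but with a base $axb$ of two edges and $D(b)=D(a)-2$. Cutting along the geodesic from $x$ closest to the left side gives $\mathcal W\cong\mathcal R^2$. Let $\mathcal W_0$ be the subclass in which $x$ is the only common neighbour of $a$ and $b$.

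Let $\mathcal I$ be the class of simple triangulations of a triangle with a marked outer edge, at least one inner vertex, and no 3-cycle other than the face boundaries. The size is the number of inner faces minus one.

**Lemma 4.** *We have $w\times\mathcal W_0\cong\mathcal A$ and $w\times\mathcal B^2\cong\mathcal A\sqcup(\mathcal I\times w\times\mathcal B^2)$.*

**Proof.** If $b$ is on the left side of an element of $\mathcal W_0$, then this element is a path. Otherwise add an edge $ab$ closing the triangle $axb$. The patch stays irreducible and its right side stays strict. Removing two legs at $b$ leaves a slice of $\mathcal S$ with base $ab$.

Conversely, add two legs at $b$ to a slice of $\mathcal S$, then delete its base. The left side is a geodesic, since $d(a,b)=2$. Irreducibility makes the common neighbour of $a$ and $b$ unique. Thus $w\times\mathcal W_0\cong w\sqcup\mathcal S^3\cong\mathcal A$.

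In an element of $\mathcal W\setminus\mathcal W_0$, cut along the path $ayb$ with $y\ne x$ that is closest to the base. This leaves an arbitrary element of $\mathcal W$ and a quadrangle $axby$. Adding an edge $ab$ next to $x$ turns the quadrangle into an arbitrary element of $\mathcal I$. So $\mathcal W\cong\mathcal W_0\sqcup(\mathcal I\times\mathcal W)$. $\square$

### 3.3 From strips to chains

A *strip* is a patch with two rays and given height functions $D_1,D_2$, whose clockwise boundary consists of:

- a geodesic $\lambda$ from $p$ to ray 1, traversed backwards;
- the *top*, from $p$ to $p'$;
- a strict geodesic $\rho$ from $p'$ to ray 2;
- a geodesic $\lambda'$ from $q$ to ray 2, traversed backwards;
- the *bottom*, from $q$ to $q'$;
- a strict geodesic $\rho'$ from $q'$ to ray 1.

The top is either an edge or a *corner*, in which case $p=p'$. The same goes for the bottom. The *labels* of the strip are
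$$a=D_1(p),\qquad b=D_2(p'),\qquad a'=D_2(q),\qquad b'=D_1(q'),$$
and its *slope* is $\mu=(a'+b'-a-b)/2$. Put $h=D_1-D_2$. This function does not increase along a geodesic to ray 1, and does not decrease along a geodesic to ray 2.

In this subsection all strips are irreducible. We fix the type of the bottom and both heights of $q$ and $q'$, and we require that $\lambda'$ and $\rho'$ share no edge.

Let $\mathcal E(a,b)$ and $\widetilde{\mathcal Q}(a,b)$ be the classes of strips with top labels $(a,b)$ whose top is an edge and a corner, respectively. A top corner is *pendant* if $\lambda$ and $\rho$ start with the same edge. Otherwise they meet only at $p$, because $\rho$ is strict. Let $\mathcal Q(a,b)$ be the class of strips with a non-pendant top corner. Deleting a pendant edge gives
$$\widetilde{\mathcal Q}(a,b)\cong\mathcal Q(a,b)\sqcup\widetilde{\mathcal Q}(a-1,b-1).\tag{1}$$

These sets have finitely many elements of each size. Indeed, in a strip of $\mathcal Q(a,b)$, a bridge outside the rays and the bottom is shared by $\lambda,\lambda'$ or by $\rho,\rho'$. The function $h$ changes by two across it. By monotonicity, the number of such bridges is bounded in terms of $a-b$ and the bottom. So the size bounds the number of edges outside the rays. It also follows that $\mathcal Q(a-j,b-j)$ has no element of a given size when $j$ is large.

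For a strip of $\mathcal E(a,b)$, put $\alpha=D_1(p')-a$ and $\beta=D_2(p)-b$. Both lie in $\{-1,0,1\}$. A geodesic from $p'$ to ray 1 meets a geodesic from $p$ to ray 2, and exchanging their tails gives $\alpha+\beta\ge0$. Define the subclass $\mathcal E^{\rm I}$ by $\alpha=1,\ \beta\ge0$, and the subclass $\mathcal E^{\rm II}$ by $\alpha\ge0,\ \beta=1$.

**Lemma 5.** *We have $\mathcal E^{\rm I}(a,b)\cong\mathcal Q(a+1,b)$. If $h(q')\le a-b+2$, then*
$$\mathcal E^{\rm I}(a,b)\cong\mathcal E^{\rm II}(a,b)\cong\mathcal R\times\mathcal Q(a,b+1).$$

**Proof.** If $\alpha=1$, then $p'p$ followed by $\lambda$ is a geodesic, so $p'$ can be viewed as a top corner. It is pendant exactly when $\beta=-1$. This is the first claim.

Cut along the geodesic from $p'$ to ray 1 closest to $\lambda$. This detaches a slice of tilt $\alpha$, and gives
$$\mathcal E_{\alpha=0}\cong\mathcal S\times\widetilde{\mathcal Q}(a,b),\qquad \mathcal E_{\alpha=-1}\cong\mathcal R\times\widetilde{\mathcal Q}(a-1,b).$$
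The inverse gluing uses the strict side of the slice, so $\rho$ and $\rho'$ stay strict.

Cut instead along the geodesic from $p$ to ray 2 farthest from $\rho$. This detaches a slice of tilt $-\beta$, and gives
$$\mathcal E_{\beta=0}\cong\mathcal S\times\widetilde{\mathcal Q}(a,b),\qquad \mathcal E_{\beta=1}\cong\mathcal R\times\widetilde{\mathcal Q}(a,b+1).$$
Let us check the inverse, which glues a slice along the side $\rho$ of a strip with a top corner. A geodesic from $p'$ cannot leave the slice, so the new side is strict. If $\rho'$ ceased to be strict, it would share with $\rho$ a subpath of at least two edges. They would run along it in opposite directions, so $h$ would vary by at least four on it. But $h\ge a-b-1$ on $\rho$ and $h\le a-b+2$ on $\rho'$.

Since $\alpha+\beta\geq0$, we have $\mathcal E_{\beta=1}=\mathcal E^{\rm II}\sqcup\mathcal E_{\alpha=-1}$. By (1) we also have $\mathcal E_{\beta=1}\cong(\mathcal R\times\mathcal Q(a,b+1))\sqcup\mathcal E_{\alpha=-1}$. Lemma 1(a) gives the formula for $\mathcal E^{\rm II}$.

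Finally $\mathcal E_{\alpha=0}\cong\mathcal E_{\beta=0}$. Cancelling the common part $\alpha=\beta=0$ gives a bijection between the cases $(\alpha,\beta)=(0,1)$ and $(1,0)$. So $\mathcal E^{\rm I}\cong\mathcal E^{\rm II}$. $\square$

In the next three lemmas the bottom is a corner with labels $(a',a'+1)$, so that $h(q)=1$.

**Lemma 6.** *Let $P$ be a strip with $h(p')=-1$. Put $v=p'$ and $c=D_2(v)$, and add $i\in\{1,2\}$ legs at $v$. In the new patch:*

*(a) $\lambda'$ is a geodesic and $\rho'$ is a strict geodesic;*

*(b) every path from $v$ to ray 1 has height at least $c-i-1$, and at least $c-i$ unless it starts with the first edge of the new side from $v$.*

**Proof.** In this proof $D_1,D_2$ are computed in $P$. The legs are attached only along $\rho$, and $D_1\ge D_2-1$ on $\rho$.

(a) By Lemma 2, a path from $q$ to ray 2 avoiding $v$ has height at least $a'$. Consider one through $v$, and let $x$ be its first vertex on $\rho$. If $x=v$, then reaching $v$ takes at least $D_1(q)-D_1(v)=a'-c+2$ steps. Otherwise it takes at least $a'-D_2(x)+1\ge a'-c+2$ steps. The rest has height at least $c-i$, so the total is at least $a'$. Hence $\lambda'$ is a geodesic.

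Now take a simple path from $q$ to ray 1 that uses a new edge. Let $x$ and $x'$ be its first and last vertices on $\rho$, and let $m$ be its length between them. If $x$ came before $x'$ on $\rho$, the parts from $q$ to $x$ and from $x'$ to ray 1 would meet, by planarity. So $s=D_2(x')-D_2(x)\ge1$. Moreover $s+m\ge3$, since the patch is simple. The height of the path is at least
$$(a'-D_2(x))+m+(D_2(x')-1)\ge a'+2>D_1(q).$$
So $\rho'$ is still a strict geodesic.

(b) We may assume that the path does not return to $v$. If its first edge is in $P$, its height is at least $D_1(v)=c-1$. Otherwise replace its part after its last vertex on $\rho$ by the rest of $\rho$. This gives a path to ray 2 with the same first edge, and raises the height by at most one. The claim follows because the new side from $v$ is strict, of height $c-i$. $\square$

**Lemma 7.** *We have $\mathcal Q(a,a+1)\cong\mathcal C_{a'-a}$.*

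**Proof.** Call the strip made of one edge $pq$ and the two rays *trivial*. It has slope zero and corresponds to the chain with no inner vertex. We show that the nontrivial strips of $\mathcal Q(a,a+1)$ are in bijection with
$$\bigsqcup_{j=0}^2\ \mathcal S^2\times\mathcal Q(a-1+j,\ a+j).\tag{2}$$
The term $j$ is recorded as a vertex with $j$ trees on the right and $2-j$ on the left, and the lemma follows by induction.

Let $P_0$ be nontrivial, and let $v$ follow $p$ on $\rho$. We remove legs at $v$ one at a time. Let $P_j$ be the patch after $j$ removals, and let $e_j$ be the first edge of its strict side from $v$. We maintain
$$D_2(v)=a+j,\qquad D_1(v)\ge a-1+j\qquad\text{in }P_j.$$
We stop if some path from $v$ to ray 1 has height $a-1+j$ and does not start with $e_j$. If we do not stop, then deleting $e_j$ makes $D_1(v)\ge a+j$, so the inequality passes to $P_{j+1}$.

For $j\le2$ we have $e_j\ne vp$, because $\rho$ is strict in $P_0$. So we stop at $j=2$ at the latest, using $vp$ followed by $\lambda$. We must check that $e_j$ is not a bridge when we continue. A bridge would also lie on one of the other three sides.

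- If $e_j$ lies on $\lambda$, then $v$ follows $p$ on $\lambda$. So $P_0$ is pendant, which is excluded.
- If $e_j$ lies on $\rho'$, then $\rho'$ traverses it towards $v$, so $h(v)\le h(q)-2=-1$. The rest of $\rho'$ shows that we stop.
- If $e_j$ lies on $\lambda'$, then $h(v)\ge1$, which forces $j=0$ and $h(v)=1$. Following $\lambda'$ from $q$ to $v$, then $vp$, then $\lambda$ gives a geodesic, which must be $\rho'$. As $\lambda'$ and $\rho'$ share no edge, $v=q$ and $P_0$ is trivial.

When we stop, we cut $P_j$ along the geodesic $\lambda^*$ from $v$ to ray 1 closest to $\lambda$. It does not start with $e_j$, so the remainder $P^*$ lies in $\mathcal Q(a-1+j,a+j)$. The detached slice has base $pv$ and tilt $j-1$, and it is nontrivial if $j=0$. By Lemma 3 it amounts to $2-j$ elements of $\mathcal S$. With the $j$ legs, this gives an element of (2).

Conversely, glue such a slice to the side $\lambda^*$ of $P^*$, obtaining a strip $P_j$ with top $pv$. Then add $j$ legs at $v$. By Lemma 6(a), the sides $\lambda'$ and $\rho'$ keep their properties. By Lemmas 2 and 6(b), $\lambda$ is still a geodesic.

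To see that the side from $p$ through $v$ is strict, take a path from $p$ to ray 2 avoiding $v$. It meets $\lambda^*$ at some $x\ne v$. Since $P^*$ is not pendant and its side from $v$ to ray 2 is strict, $D_2(x)\geq D_1(x)+2$ in $P^*$. So the path has height at least $a-D_1(x)+D_2(x)\ge a+2$, as required.

We have built a strip of $\mathcal Q(a,a+1)$. By Lemma 6(b), the procedure applied to it does not stop before stage $j$. It therefore recovers the legs, the slice and $P^*$. $\square$

**Lemma 8.** *We have $\mathcal Q(a,a)\cong\mathcal C_{a'-a+1/2}$.*

**Proof.** Let $e$ denote the first edge of $\rho$. Define $\mathcal P$ like $\mathcal Q(a,a)$, except that $\lambda$ need only be a geodesic of height $a$ in the patch with $e$ deleted.

In an element of $\mathcal P$, the edge $e$ is not a bridge. It is not on $\lambda$ by definition. It is not on $\lambda'$, since $h(p)\le0$. It is not on $\rho'$, since the rest of $\rho'$ would then avoid $e$ and have height at most $a-1$. So we can remove a leg at $p$. Lemma 6 shows that any leg can be added back. Hence
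$$\mathcal P\cong\mathcal S\times\widetilde{\mathcal Q}(a,a+1).$$

By Lemma 6(b), $D_1(p)\in\{a,a-1\}$ in $\mathcal P$. The first case is $\mathcal Q(a,a)$. In the second case all geodesics from $p$ to ray 1 start with $e$. View the first edge of $\lambda$ as the top, and cut along the geodesic from $p$ closest to $\lambda$, as in Lemma 5. We get a slice of $\mathcal S$ and a pendant strip of $\widetilde{\mathcal Q}(a-1,a)$. Every such pair occurs, because after gluing, all edges at $p$ lie in the slice, whose right side is strict. So
$$\mathcal P\cong\mathcal Q(a,a)\sqcup\big(\mathcal S\times\widetilde{\mathcal Q}(a-2,a-1)\big).$$

Applying (1) twice and cancelling gives
$$\mathcal Q(a,a)\cong\mathcal S\times\big(\mathcal Q(a,a+1)\sqcup\mathcal Q(a-1,a)\big).$$
Apply Lemma 7. Put the extra tree on a new first vertex, on the right in the first case and on the left in the second. $\square$

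A strip, irreducible or not, is *admissible* if its top and bottom are edges and
$$h(p)\le0<h(p'),\qquad h(q')\le0<h(q).$$
Then $\varepsilon=a-b$ and $\varepsilon'=b'-a'$ belong to $\{0,1\}$.

**Theorem 1.** *The irreducible admissible strips with given labels $(a,b,a',b')$ are in bijection with $\mathcal B\times\mathcal C_\mu$ if $(\varepsilon,\varepsilon')=(0,1)$, and with $\mathcal B^2\times\mathcal C_\mu$ in the three other cases.*

**Proof.** For a strip with two non-pendant corners, call $(b-a)+(b'-a')$ the *defect*. The defect and the slope do not change when constants are added to $D_1$ and $D_2$. So Lemmas 7 and 8 put the strips of slope $\mu$ and defect $2$, respectively $1$, in bijection with $\mathcal C_\mu$.

Admissibility says that the top is of type I if $\varepsilon=0$, and of type II if $\varepsilon=1$. After a half-turn exchanging the rays, the bottom is of type II if $\varepsilon'=0$, and of type I if $\varepsilon'=1$.

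Lemma 5 replaces the top by a corner $(a,b+1)$ and a factor $\mathcal R$. If $(\varepsilon,\varepsilon')=(0,1)$, its first claim replaces the bottom by a corner $(a'+1,b')$, and the defect is $1$. Otherwise we replace the bottom by a corner $(a',b'+1)$ and a second factor $\mathcal R$. The hypothesis of Lemma 5 then reads $1-\varepsilon\le2-\varepsilon'$, and the defect is $2-\varepsilon+\varepsilon'\in\{1,2\}$. In both cases the slope is still $\mu$. $\square$

## 4 Decomposition along a breadth-first search

Let $\mathcal L$ be the class of maps of genus $g$ with one *root face* of degree one and all other faces triangular. The size is the number of triangles. Irreducibility plays no role in this section.

### 4.1 Characterization of search trees

Let $G\in\mathcal L$, let $T$ be a spanning tree, and let $T^+$ be $T$ together with the loop around the root face. Cut each edge outside $T^+$ into two *buds*. Walk around $T^+$ outside the root face, keeping $T^+$ on the right. Record the steps away from the root vertex as *up steps*, the other steps as *down steps*, and the buds. The loop counts as a down step.

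We obtain a cyclic word with one more down step than up steps. By the cycle lemma, each such word encodes exactly one plane tree with a loop and buds.

Once a starting point is chosen, each bud has a height, the number of up steps minus down steps before it. Consider the condition:

$(\ast)$ *for every cut edge, the height of its earlier bud minus that of its later bud is $0$ or $1$.*

It does not depend on the starting point, since moving a bud from the beginning of the word to the end lowers its height by one.

The *search tree* of $G$ is obtained by breadth-first search from the root vertex. The edges at a vertex are scanned clockwise, starting after the edge that discovered it, or from the root face in the case of the root vertex.

**Lemma 9.** *A spanning tree satisfies $(\ast)$ if and only if it is the search tree.*

**Proof.** Start the word just after the loop, so that heights are depths in $T$. A search along $T$ scans half-edges by increasing depth, and at equal depth in the order of the word. The tree $T$ is the search tree exactly when every bud, at the moment it is scanned, leads to a vertex $y$ that is already discovered.

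This holds when the bud is at least as deep as $y$. Otherwise it holds exactly when the bud is one level lower than $y$ and comes after the up step into $y$, that is, after all the buds of $y$. These conditions together are $(\ast)$. $\square$

Now let $P$ be a patch with two rays and given height functions. Suppose its boundary is divided as for a strip into two edges $pp',qq'$ and four sides, which we do not assume to be geodesics. A *side forest* is a spanning forest with two trees, the first containing $\lambda\cup\rho'$ and the second containing $\rho\cup\lambda'$. Read each tree clockwise from its ray, the first before the second, and measure heights within the trees. Then $(\ast)$ makes sense.

**Lemma 10.** *The patch $P$ has a side forest satisfying $(\ast)$ if and only if it is an admissible strip. This forest is then unique.*

**Proof.** By the argument of Lemma 9, exactly one spanning forest rooted at the two rays satisfies $(\ast)$. It is given by a breadth-first search from two far points of equal height on the rays, treating ray 1 first. Each vertex has height $\min(D_1,D_2)$ in this forest, and the first tree spans $\{h\le0\}$. We must determine when it is a side forest.

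Suppose it is. Then the four sides are geodesics and $h$ has the required signs. At each level, the edge of $\rho'$ is the last one scanned in the first tree. So a vertex of $\rho'$ has no other edge to a lower vertex of this tree. An edge descending for $D_1$ cannot leave $\{h\le0\}$, so $\rho'$ is strict. The same holds for $\rho$ in the second tree.

Conversely, in an admissible strip, monotonicity of $h$ puts the vertices of each side in the correct tree. The edges of $\rho$ and $\rho'$ are in the forest because they are the only descending ones. Those of $\lambda$ and $\lambda'$ are in the forest because they are scanned first at their level in their tree. $\square$

### 4.2 Decomposition theorem

**Theorem 2.** *The class $\mathcal L$ is in bijection with the schemes equipped with a safe labeling and, for each edge walked at steps $i<j$, an admissible strip with labels*
$$(a,b,a',b')=(\ell_{i-1},\ell_j,\ell_{j-1},\ell_i).$$
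*The size of the map is $V$ plus the total size of the strips.*

**Proof.** Let $G\in\mathcal L$ and let $T$ be any spanning tree. The edges outside $T^+$ are dual to a unicellular map $M$ of genus $g$ with maximum degree three. Prune $M$ of its leaves repeatedly, then suppress the vertices of degree two. The $V$ remaining vertices are faces of $G$, which we call *junctions*. Marking a corner of a junction gives a scheme.

The $N$ corners of the junctions cut the word of $T^+$ into $N$ factors, one for each step of the scheme. Start the word at the marked corner, and let $\ell_i$ be the height after the $i$-th factor.

Let $e$ be an edge of the scheme, walked at steps $i<j$. Each of the factors $i$ and $j$ encodes a plane tree with buds, which we extend by a ray at its lowest vertex. The buds of these two factors are matched among themselves. Joining them gives a patch $P_e$ with a side forest. Its faces are the vertices of $M$ inside the path $e$ and in the subtrees hanging from it. Its top and bottom are sides of junctions.

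Conversely, take a scheme, integers $\ell_0=0,\dots,\ell_N=-1$, and such patches with side forests whose words start and end at the prescribed heights. Concatenating the $N$ words and matching the buds gives a pair $(G,T)$. In each patch, the edges outside the forest are dual to a tree joining the top to the bottom. So the scheme of $(G,T)$ is the given one, and the two constructions are inverse.

The two buds of an edge lie in the same patch. So $T$ satisfies $(\ast)$ exactly when all the side forests do. By Lemmas 9 and 10, this selects one tree for each $G$, and selects exactly the admissible strips, with one forest each. Admissibility makes $(\ell_i)$ a labeling. Finally, exactly one choice of the marked corner is safe. $\square$

## 5 Bijection with unicellular mobiles

For a map $G$ with a root face, let $\widehat G$ be its lift to the universal cover of the surface with the open root face removed. The contour of the root face lifts to infinite *boundary lines*. A cycle of $\widehat G$ is *bad* if it has length at most two, or has length three and does not bound a face. We call $\widehat G$ *irreducible* if it has no bad cycle.

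For $k\in\{1,2,3\}$, consider the maps of genus $g$ with a root face of degree $k$, one side of which is marked, and all other faces triangular. Their size is the number of non-root faces. Let $\mathcal H_k$ be the class of those for which $\widehat G$ is irreducible and $G^\infty$ has girth $k$. Let $\mathcal H_k^*$ be the subclass in which every $k$-cycle of $G^\infty$ bounds a face.

Thus $\mathcal H_1$ consists of the maps of $\mathcal L$ with $\widehat G$ irreducible. Also $\mathcal H_3^*=\bigcup_n\mathcal T_g(n)$. Indeed, if $G$ is essentially 4-connected, a cycle of $\widehat G$ of length at most three projects to the boundary of a non-root face of $G^\infty$, so it is not bad.

### 5.1 Separating triangles around junctions

Let $\mathcal U\subset\mathcal L$ be the class of maps all of whose strips in Theorem 2 are irreducible.

The map $M$ is a deformation retract of the punctured surface, so it lifts to a tree in $\widehat G$. Each lifted junction has three infinite branches in this tree. The two trees of the side forest of a strip are separated by a bi-infinite path of it. So each strip lifts to subgraphs of $\widehat G$, and these tile $\widehat G$ together with the junctions.

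**Lemma 11.** *A cycle of $\widehat G$ of length three encloses at most one junction, and a shorter one encloses none. Moreover, $G\in\mathcal U$ if and only if every bad cycle encloses a junction.*

**Proof.** A cycle enclosing $j\ge1$ junctions is crossed by at least $j+2$ infinite branches of the lift of $M$, through distinct edges. This gives the first claim. A strip that is not irreducible contains a bad cycle with no junction inside.

Conversely, let $C$ be a bad cycle with no junction inside and with minimal interior. It suffices to show that no side of a strip enters this interior, since $C$ then lies in one strip.

A side is an infinite path starting at a vertex of a junction. So if it enters, it has a subpath through the interior between two distinct vertices $x,y$ of $C$. These are joined by an edge of $C$. If the subpath is a single edge, we obtain a smaller bad cycle. Otherwise the subpath and the edge $xy$ bound a region with no junction. The two buds of $xy$ then lie in the same factor of the word, with heights differing by at least two. This contradicts $(\ast)$. $\square$

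Let $\mathcal V$ be the class of balanced mobiles equipped with an element of $\mathcal B^{4g-2-r}$.

**Lemma 12.** *We have $\mathcal H_1\cong\mathcal V\times\mathcal A^{V}$.*

**Proof.** Theorems 1 and 2 encode a map of $\mathcal U$ by a balanced mobile, $V$ triangles and $12g-6-r$ elements of $\mathcal B$. Give two of these elements to each junction, following the order of first appearance of the edges and vertices in the scheme. Then
$$\mathcal U\cong\mathcal V\times(w\times\mathcal B^2)^V.$$

Call a junction *heavy* if Lemma 4 sends its factor to $\mathcal I\times w\times\mathcal B^2$. Call it *covered* if its lifts are enclosed by bad cycles. The maps with no heavy junction form $\mathcal V\times\mathcal A^V$. By Lemma 11, those with no covered junction form $\mathcal H_1$.

Let $\mathcal X$ be the class of triples consisting of a map $G'\in\mathcal U$, a set $J$ of its junctions, and an element of $\mathcal I^J$. By Lemma 4, it is in bijection with the pairs $(G,J)$ where $G\in\mathcal U$ and $J$ is a set of heavy junctions.

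*Claim. The class $\mathcal X$ is also in bijection with the pairs $(G,J)$ where $G\in\mathcal U$ and $J$ is a set of covered junctions.*

Insert the given triangulations into the faces of $J$, placing their marked edges by a fixed rule in the scheme of $G'$. This does not change the search on the old vertices. Indeed, once one vertex of a triangle has been scanned, all three are discovered, and no inner vertex has yet been scanned. So the part of $M$ inside each filled triangle is a tree joining its three sides. The junction moves inside, and the other junctions are unchanged. By Lemma 11 the new map is in $\mathcal U$, and the junctions of $J$ are covered.

Conversely, let $G\in\mathcal U$. By Lemma 11, $\widehat G$ is simple, so the interiors of its 3-cycles are nested or disjoint. Take the innermost bad cycle around a lift of a junction of $J$. It contains no other bad cycle, since such a cycle would enclose the same junction. So it bounds an element of $\mathcal I$. These regions are pairwise disjoint, and emptying them inverts the insertion. This proves the claim.

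Both bijections preserve $|J|$. Let $\mathcal X_0$ and $\mathcal X_1$ be the parts of $\mathcal X$ where $|J|$ is even and odd. Adding or removing the first covered junction, when there is one, gives $\mathcal H_1\sqcup\mathcal X_1\cong\mathcal X_0$. Doing the same with the first heavy junction gives $(\mathcal V\times\mathcal A^V)\sqcup\mathcal X_1\cong\mathcal X_0$. Lemma 1(a) concludes. $\square$

### 5.2 Short cycles around the root

We begin with an uncrossing argument, used on the torus in [FL20]. Let $X$ be $G^\infty$ or $\widehat G$, and let $k$ be its girth. A *cell* is the set of faces enclosed by a $k$-cycle of $X$. The deck group is torsion-free and acts freely, so no nontrivial element preserves a nonempty finite set of vertices or faces.

**Lemma 13.** *Every cell lies in a unique maximal cell. A minimal or maximal cell shares no face with its nontrivial translates.*

**Proof.** The boundary of a nonempty finite set of faces contains a cycle. So it has at least $k$ edges, with equality only for cells. The number of boundary edges is submodular. Hence the union and intersection of two cells sharing a face are cells. There are finitely many cells up to translation, so maximal cells exist, and both statements follow. $\square$

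**Lemma 14.** *For $G\in\mathcal H_k$, the boundary lines of $\widehat G$ are induced paths.*

**Proof.** Suppose that positions $i<j$ on a line are joined by a path of length $m\le1$. This path cannot cross its translate by $k$ positions, so $j-i\le k$. Adding $k-(j-i)$ edges of the line gives a closed walk of $G^\infty$ winding once around a root face. This walk has length at least $k$, so $j-i\le m$. $\square$

A *$k$-annulus* is a planar map with an inner and an outer face of degree $k$, all other faces triangular, and no cycle shorter than $k$ separating these two faces. One side of the inner face is marked. We use the wrapping bijection of Bouttier and Guitter ([BG14, Sections 7 and 9.3], see also [Bou19]):

> *Gluing cyclically $k$ slices of tilt $-1$, not necessarily irreducible, side to side, is a bijection onto $k$-annuli. The bases form the inner contour. In the universal cover of the annulus, the slices are recovered by cutting along the leftmost geodesics from the vertices of the inner line.*

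The cuts are geodesics. So the $k$-annuli with irreducible cover are in bijection with $\mathcal R^k$.

**Lemma 15.** *For $k\in\{1,2,3\}$, we have $\mathcal H_k\cong\mathcal R^k\times\mathcal H_k^*$.*

**Proof.** Let $G\in\mathcal H_k$, and let $\Omega$ be the maximal cell around a copy of the root face in $G^\infty$. By Lemma 13 its interior embeds in $G$, and it is a $k$-annulus with irreducible cover. Emptying it gives a map $G'$. We mark the side of its root face that starts at height $0$ modulo $k$, where heights are those of the slices, measured from the start of the old marked side.

A maximal cell with no root face lifts to $\widehat G$, so it is a single triangle. Hence $G'\in\mathcal H_k^*$.

Conversely, insert a $k$-annulus with irreducible cover into the root face of $G'\in\mathcal H_k^*$. The gluing lines are induced on both sides, by Lemma 14 and the same argument for the annulus. So $\widehat G$ is irreducible. The annulus has girth $k$, and its outer vertices are pairwise adjacent. So the gluing creates no cycle shorter than $k$ in $G^\infty$. The boundary of the maximal cell containing the annulus is a $k$-cycle of $G'^\infty$. It bounds a face there, so this cell is the annulus itself. $\square$

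**Lemma 16.** *For $k\in\{1,2\}$, we have $\mathcal H_k^*\cong\mathcal A\times\mathcal B^{k-1}\times\mathcal H_{k+1}^*$.*

**Proof.** Delete the marked edge $e$ of $G\in\mathcal H_k^*$. The root face merges with a triangle, whose two other sides form a marked path $axb$. This destroys all $k$-cycles of $G^\infty$, so the new map $H$ is in $\mathcal H_{k+1}$. As $\widehat G$ is irreducible, it satisfies:

$(\dagger)$ *in $\widehat H$, the vertex $x$ is the only common neighbour of $a$ and $b$.*

Conversely, let $H\in\mathcal H_{k+1}$ satisfy $(\dagger)$, and put $e$ back. Two copies of $e$ in $G^\infty$ cannot have the same ends, and $H^\infty$ has girth $k+1$. So the only cycles of $G^\infty$ of length at most $k$ are the root contours.

Suppose that $\widehat G$ has a bad cycle. Then it has one whose interior is disjoint from its translates. We take a minimal cell if $\widehat G$ is not simple, and an innermost bad cycle otherwise. This cycle uses a copy of $e$, since $\widehat H$ is irreducible. It uses only one, since it cannot enclose two copies of the new triangle. The rest of it is a path of length at most two from $a$ to $b$, other than $axb$. This contradicts Lemma 14 or $(\dagger)$. So $G\in\mathcal H_k^*$.

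It remains to read $(\dagger)$ in the decomposition of $H$ given by Lemma 15. Another path $ayb$ yields a $(k+1)$-cycle around the root face in $H^\infty$, so it lies in the cover of the annulus. It descends at both steps, so it lies between the leftmost geodesics from $a$ and from $b$. Thus $(\dagger)$ says exactly that the first two slices form an element of $\mathcal W_0$. Therefore
$$\mathcal H_k^*\cong w\times\mathcal W_0\times\mathcal R^{k-1}\times\mathcal H_{k+1}^*,$$
and Lemma 4 concludes. $\square$

### 5.3 Bijection theorem

**Theorem 3.** *For every $g\ge1$,*
$$\mathcal H_3^*\times\mathcal A^2\times\mathcal B^2\ \cong\ \mathcal V\times\mathcal A^{4g-2}.\tag{3}$$
*For every $g\ge2$ and $n\geq1$, there is an explicit bijection between $\mathcal T_g(n)$ and the extended mobiles of genus $g$ with $2n+4g-5$ leaves. For fixed $g$, this bijection and its inverse run in polynomial time on average over inputs of a given size.*

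**Proof.** Lemmas 15 and 16 give
$$\mathcal H_1\cong\mathcal B\times\mathcal H_1^*\cong\mathcal A\times\mathcal B\times\mathcal H_2^*\cong\mathcal A^2\times\mathcal B^2\times\mathcal H_3^*.$$
With Lemma 12, this is (3).

If $g\ge2$, then $4g-4-r\ge g-2\ge0$. So the right side of (3) is the class of extended mobiles multiplied by $\mathcal A^2\times\mathcal B^2$. Lemma 1 removes these four factors. A map of $\mathcal T_g(n)$ has $2n+4g-5$ non-root faces, which gives the size.

For the running time, call a class *small* if it has at most $m^{O(1)}(27/4)^{m/2}$ elements of size $m$. Call a bijection *fast* if the total time to run it, and its inverse, on all elements of size $m$ obeys the same bound. Each cut or gluing takes polynomial time, so it is fast on a small class. Unions, products and compositions of fast bijections are fast. So is the result of Lemma 1(a), since each element of $\mathcal Z$ is visited from at most one input.

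It remains to check that the classes used are small.

- Trees, sequences of pairs of trees, and chains have algebraic generating functions of radius $\sqrt{4/27}$.
- In Section 3.3, inputs of size $m$ involve $O(m)$ slopes and pendant lengths. Apart from these, each auxiliary class reduces to trees and strips of defect $1$ or $2$, by a bounded number of uses of Lemma 5 and the cuts in its proof.
- Consequently $\mathcal U$ is small. So are $\mathcal I$, $\mathcal X$ and the classes $\mathcal H_k$, by Lemmas 4, 15 and 16.

Finally, there are at least $m^{-O(1)}(27/4)^{m/2}$ extended mobiles of size $m=2n+4g-5$, since a single tree can take all but a bounded number of the leaves. $\square$

## 6 Counting essentially 4-connected triangulations

Let $A=1+zA^3$, and define $t$, $U$, $y$ and $B$ by
$$t=zA^2,\qquad U=t(1+U+U^2),\qquad y=\sqrt U,\qquad B=\frac{1+U+U^2}{1-U^2}=\frac1{\sqrt{(1+t)(1-3t)}}.$$
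Note that $A=1/(1-t)$ and $z=t(1-t)^2$.

### 6.1 Enumeration of labeled schemes

An *ordering* of a scheme is a sequence $(i_1,\dots,i_V)$ in $\mathbb Z/N\mathbb Z$ such that the corners $c_{i_1},\dots,c_{i_V}$ belong to distinct vertices. For $1\le j<V$, consider the edges with exactly one end among the first $j$ of these vertices. Let $k_j$ be their number. Let $p_j$ be the number of indices $i$ in the cyclic interval $[i_j,i_{j+1})$ such that step $i$ follows one of them. Define the finite sum
$$Z_g(y)=\sum_{\text{schemes}}\ \sum_{\text{orderings}}\ \prod_{j=1}^{V-1}\frac{y^{p_j}}{1-y^{2k_j}}.$$

**Lemma 17.** *The sum of $y^{\sum_i|\ell_i-\ell_{i-1}|}$ over all labeled schemes, safe or not, is $Z_g(y)$. Moreover $Z_g(1/y)=-Z_g(y)$.*

**Proof.** Let $\theta_x$ be the least time of a corner of the vertex $x$. It determines the three labels at $x$, by $\ell_i=\lceil\theta_x-i/N\rceil$. So a labeling amounts to choosing, for each $x$, a corner $c_i$ of $x$ and a number $\theta_x\in\mathbb Z+i/N$, up to adding a common integer.

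Let step $i$ go from $u$ to $v$. As $u\ne v$, we have $\theta_u\notin\mathbb Z+i/N$, so $\ell_{i-1}=\lceil\theta_u-i/N\rceil$. Hence $|\ell_i-\ell_{i-1}|$ is the number of $s\in\mathbb Z+i/N$ with
$$\min(\theta_u,\theta_v)\le s<\max(\theta_u,\theta_v).$$

Sorting the vertices by increasing $\theta_x$ gives an ordering. If the $j$-th gap between consecutive values has integer part $m_j$, then the points $s$ in this gap contribute $p_j+2k_jm_j$ to the exponent. Summing over all $m_j\ge0$ gives $Z_g$.

Reversing an ordering keeps the same edge cuts and replaces each cyclic interval by its complement. So it replaces each $p_j$ by $2k_j-p_j$. Changing $y$ into $1/y$ has the same effect on each factor, up to a minus sign. The number $V-1$ of factors is odd, which gives the second claim. $\square$

### 6.2 Enumeration theorem

**Theorem 4.** *For every $g\ge1$, the series $T_g(z)=\sum_n|\mathcal T_g(n)|\,z^{n+2g-2}$ is*
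$$T_g(z)=\frac{t^{2g-1}(1-t)(1+t)^{4g-4}}{12g-6}\;B^{6g-3}\Big(y+\frac1y\Big)Z_g(y).$$
*It is a rational function of $A$. There is a constant $\kappa_g>0$ such that*
$$|\mathcal T_g(n)|\sim\kappa_g\,n^{5(g-1)/2}\,(27/4)^n.$$

**Proof.** Mark sizes by a variable $w$, with $z=w^2$. Then $\mathcal A$ has series $S=wA=\sqrt t$, the class $\mathcal B$ has series $1+t$, and $\mathcal H_3^*$ has series $T_g/w$.

For integer $\mu$, the series of $\mathcal C_\mu$ is
$$[X^\mu]\ \frac1{1-t(X+1+X^{-1})}=B\,U^{|\mu|}.$$
For half-integer $\mu$ it is therefore $S(y+1/y)\,B\,U^{|\mu|}$. Observe that $S^2(y+1/y)^2=1+t$.

A labeled scheme has $2r+1$ edges of half-integer slope. If $e$ is walked at steps $i$ and $j$, the two increments have sum in $\{-1,0,1\}$ and difference $2\mu(e)$. So $2|\mu(e)|=|\ell_i-\ell_{i-1}|+|\ell_j-\ell_{j-1}|$. The mobiles on a given labeled scheme thus have series
$$(1+t)^r\,S\,(y+1/y)\,B^{6g-3}\,y^{\sum_i|\ell_i-\ell_{i-1}|}.$$

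By (3), we obtain $T_g$ by multiplying by $wS^{4g-4}(1+t)^{4g-4-r}$ and summing over safe labeled schemes. One cyclic shift in $N$ is safe, and $wS=t(1-t)$. Lemma 17 gives the formula.

Rationality follows from a symmetry, as in [Lep19]. The exponents $\sum_i|\ell_i-\ell_{i-1}|$ are odd, so the formula is rational in $U=y^2$. Under $y\mapsto1/y$, both $B^{6g-3}$ and $Z_g$ change sign, while $t$ is fixed. So $T_g$ is a rational function of $U+1/U=1/t-1$, hence of $A$.

We have $(1-U)^2=(1-3t)(1+U+U^2)$. Every term of $Z_g$ is positive for $0<y<1$ and has a pole of order $4g-3$ at $y=1$. So, as a function of $t$, the series $T_g$ has a pole of order exactly $5g-3$ at $t=1/3$. At the other points of the disk $|z|\le4/27$ we have $|U|<1$, so there is no other singularity there. Finally, $1-3t$ is asymptotic to a constant times $\sqrt{1-27z/4}$. Singularity analysis [FS09] gives the estimate. $\square$

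On the torus there is one scheme, and
$$Z_1=\frac{6(y+y^3+y^5)}{1-y^6}=\frac{6y}{1-y^2}.$$
Theorem 4 then gives
$$T_1(z)=\frac{t(1-t)}{(1+t)(1-3t)^2}=z+6z^2+40z^3+\cdots,$$
which is the series of Bonichon and Lévêque.

## 7 Conclusion

We have encoded essentially 4-connected triangulations of every genus by unicellular maps with a balance condition, and deduced their enumeration. Rationality and asymptotics could also be approached by substitution from the enumeration of all triangulations [Gao91]. Here they follow from a direct description of the maps being counted.

The construction differs from the toroidal one in two respects. The balanced property is carried by the mobile, and we do not obtain it from a transversal structure of the triangulation. Also, the cancellations make the bijection iterative, and we bound its running time only on average. A direct closure rule and a polynomial worst-case bound remain to be found.
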